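\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,cite}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dfc}{def}
\newcommand{\Ep}{\mathbb{E}}
\newcommand{\hh}{^{\mathsf H}}
\newcommand{\err}{\mathcal{E}}
\newcommand{\aerr}{\overline{\mathcal{E}}}
\newcommand{\opt}{_{\mathrm{opt}}}
\newcommand{\rep}{_{\mathrm{rep}}}
\newcommand{\wls}{_{\mathrm{wls}}}
\newcommand{\lv}{\mathbf{l}}

\begin{document}

\title{The Minimum Mean-Squared Error of\\ Coded Parallel Iterative Linear Solvers}
\author{Claude}
\date{Autonomous unpublished manuscript}
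\maketitle

\begin{abstract}
Yang, Grover and Kar proposed to solve $k$ linear inverse problems on $n$ workers of unequal speed by encoding the inputs and decoding whatever the workers have computed at a deadline. They bounded the resulting gain in mean-squared error when $n-k=o(\sqrt n)$, and showed that it exceeds the gain of replication under a heavy-tail condition. We determine the minimum mean-squared error exactly, for all $n\ge k$ and all worker speeds, over all linear codes and all linear decoders that may use intermediate iterates. It equals the error of a controller that knows in advance which $k$ workers will be fastest, and a Fourier code attains it. When $n-k=o(n)$, asymptotic optimality costs only $O(n-k)$ transmitted vectors beyond one per worker. This order is necessary as soon as the workers have three distinct accuracies. We also strengthen the original theorem in its own setting of one final iterate per worker. We bound the gain of the original algorithm for all $n>k$, find its exact limit when $n-k=o(n)$, and construct codes that beat replication for all $k<n<2k$ with no tail condition.
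\end{abstract}

\begin{IEEEkeywords}
Coded computing, stragglers, iterative linear solvers, mean-squared error, replication
\end{IEEEkeywords}

\section{Introduction}

The accuracy of a parallel computation that stops at a deadline is limited by its slowest workers. Coded computing protects against such stragglers by assigning redundant linear combinations of the tasks and treating late results as erasures \cite{lee}. Yang, Grover and Kar \cite{YGK} observed that an iterative linear solver, such as the power iteration for PageRank, calls for a finer model, since an unfinished iterate is still an approximate solution. Their scheme encodes $k$ problems into $n=k+m$, runs one coded problem on each worker, and decodes the final iterates by weighted least squares.

Let $S$ be the mean-squared error (MSE) that one worker reaches on one problem by the deadline. It is random because the speed of the worker is. Put $\mu=\Ep S$. The main finite-deadline result of \cite[Theorem IV.4]{YGK} concerns Fourier codes with $m=o(\sqrt n)$. It says that each redundant worker asymptotically lowers the total MSE by at least $\var(S)/\mu$. A replica lowers it by at most $\mu$, so coding wins under the heavy-tail condition $\var(S)>\rho\mu^2$ with $\rho>1$. The choice of the best code is left there as an open question.

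A small example shows where that scheme loses accuracy. Give three workers the inputs $r_1$, $r_2$ and $r_1+r_2$. Suppose that worker 1 completes $a$ iterations, worker 3 completes $b<a$, and worker 2 stalls. Let $B$ be the iteration matrix and $e_1,e_2$ the initial errors. Subtracting the final iterate of worker 1 from that of worker 3 recovers the second solution with error
\[
B^be_2+(B^b-B^a)e_1 .
\]
If we subtract the $b$-th iterate of worker 1 instead, the error is just $B^be_2$. The less accurate iterate is the more useful one, because its error cancels exactly.

Combining this cancellation with Gram--Schmidt orthogonalization removes all amplification of the iteration error. The resulting MSE is the sum of the errors of the $k$ fastest workers. When each worker averages its iterates optimally, no linear scheme does better (Theorem~\ref{thm:main}). For $m=o(n)$ the optimal gain per redundant worker is $S_{\max}-\mu$, where $S_{\max}$ is the largest possible value of $S$. Intermediate iterates cost communication, so we also analyze schemes that send one vector per worker (Section~\ref{sec:one}) and determine the order of the extra communication that optimality requires (Section~\ref{sec:cost}).

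The closest decoding idea is the substitute decoding of Yang, Chaudhari, Grover and Kar \cite{subst}. It treats a single problem split across workers. In each round, it updates the estimate on the subspace that the surviving workers determine and keeps the old estimate on the orthogonal complement. Our decoder applies this kind of update along nested subspaces after a single round of computation. Another coded solver for a single split problem is given in \cite{polylin}. Sending several messages per worker to exploit partial work is an established idea for matrix products and gradients \cite{FD,KFD,OUG}. Noise amplification by analog codes has been studied through the spectra of random subframes \cite{HGMZ,YZ,kunisky}. The errors in our problem are correlated across workers, and this is why their amplification can be avoided. Averaging the iterates of one solver is classical polynomial acceleration \cite{GV}, and we use the average-case form studied in \cite{PS}.

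Our contributions are the following.
\begin{itemize}
\item We find the minimum MSE of linear schemes for every $n\ge k$, every convergent iteration and every vector of worker speeds (Theorem~\ref{thm:main}).
\item For the unchanged algorithm of \cite{YGK}, we prove a gain bound for all $n>k$. We find the exact limiting gain for $m=o(n)$, which is strictly larger than $\var(S)/\mu$, and also the limiting gain of the best decoding matrix (Theorem~\ref{thm:wls}).
\item We remove the heavy-tail condition for all $k<n<2k$ while sending one vector per worker (Theorems~\ref{thm:block} and~\ref{thm:plain}).
\item For $m=o(n)$, we show that $O(m)$ extra vectors suffice for asymptotic optimality, and that $\Omega(m)$ are needed unless there are at most two accuracy levels (Theorem~\ref{thm:comm}).
\end{itemize}

\section{System Model and Problem Formulation}

\subsection{Preliminaries on Coded Iterative Solvers}

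We use the model of \cite{YGK}. There are $k$ problems with inputs $r_1,\dots,r_k$, each to be solved by the iteration
\begin{equation}
x^{(t+1)}=Bx^{(t)}+Kr .
\end{equation}
The matrix $B\in\mathbb R^{N\times N}$ has spectral radius less than one. Collect the fixed points in the $N\times k$ matrix $X^\star$ and the deterministic initial estimates in $X^{(0)}$. Put $E_0=X^{(0)}-X^\star$.

A code is a $k\times n$ matrix $G$ with columns $g_1,\dots,g_n$, over $\mathbb F=\mathbb R$ or $\mathbb C$. Worker $i$ runs the iteration with input $[r_1,\dots,r_k]g_i$, starting from $X^{(0)}g_i$. By linearity, its iterates are
\begin{equation}
y_i^{(t)}=X^\star g_i+B^tE_0g_i .
\end{equation}
It completes $l_i$ iterations before the deadline. We write $\lv=(l_1,\dots,l_n)$, and $l_{(1)}\ge\dots\ge l_{(n)}$ for the ordered counts.

\begin{assumption}\label{ass:err}
The columns $e_1,\dots,e_k$ of $E_0$ are real, centered and uncorrelated, have a common covariance $C$, and are independent of $\lv$.
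\end{assumption}

\begin{assumption}\label{ass:iid}
The counts $l_1,\dots,l_n$ are i.i.d., with a law that does not depend on $n$.
\end{assumption}

Assumption~\ref{ass:err} is in force throughout, and Assumption~\ref{ass:iid} is in force from Corollary~\ref{cor:iid} on. For an estimate $\hat X$ we write
\[
\err=\Ep\big[\|\hat X-X^\star\|^2\,\big|\,\lv\big],\qquad \aerr=\Ep\,\err .
\]
Matrix norms are Frobenius norms unless stated otherwise, $A\hh$ is the conjugate transpose of $A$, and $x_+=\max(x,0)$. We set $m=n-k$, $\beta=k/n$ and $\gamma=m/n$.

\subsection{Linear Schemes}

For a polynomial $p(z)=\sum_tp^{[t]}z^t$ of degree at most $l_i$, worker $i$ can form
\begin{equation}\label{eq:msg}
y_i[p]:=\sum_tp^{[t]}y_i^{(t)}=p(1)X^\star g_i+p(B)E_0g_i
\end{equation}
without further multiplications by $B$.

\begin{definition}\label{def:scheme}
In a \emph{linear scheme}, worker $i$ sends $c_i\ge0$ vectors $y_i[q_{ic}]$ with $\deg q_{ic}\le l_i$ and $q_{ic}(1)=0$. The controller outputs
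\begin{equation}\label{eq:scheme}
\hat X=X^{(0)}+\sum_{i=1}^n\sum_{c=1}^{c_i}y_i[q_{ic}]\,\lambda_{ic}\hh,\qquad \lambda_{ic}\in\mathbb F^k .
\end{equation}
The $c_i$, $q_{ic}$ and $\lambda_{ic}$ may depend on $\lv$, $B$ and $C$. The number of \emph{extra vectors} is $\chi=\sum_i(c_i-1)_+$.
\end{definition}

The normalization $q_{ic}(1)=0$ loses nothing. The controller knows $y_i^{(0)}$, so sending $y_i[p]$ is equivalent to sending $y_i[p-p(1)]$. Any linear combination of messages and initial estimates therefore equals \eqref{eq:scheme} plus a deterministic offset. The offset can only increase $\err$, and it vanishes for decoders that are exact when $E_0=0$. Thus the definition covers the coded, uncoded and replication-based schemes of \cite{YGK}.

Give the polynomials the semi-inner product
\[
\langle p,q\rangle=\tr\big(p(B)\,C\,q(B)\hh\big),
\]
and identify polynomials at distance zero. This yields a finite-dimensional Hilbert space $\mathcal H$. Assumption~\ref{ass:err} gives $\Ep[E_0\hh AE_0]=\tr(AC)I$ for every fixed $A$. Hence, for fixed polynomials $q_j$ and matrices $M_j$,
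\begin{equation}\label{eq:iso}
\Ep\Big\|\sum_j q_j(B)E_0M_j\Big\|^2=\sum_{j,j'}\langle q_j,q_{j'}\rangle\tr(M_jM_{j'}\hh).
\end{equation}
The right side is the squared norm of the tensor $\sum_jq_j\otimes M_j$.

\subsection{Two Output Rules}

An \emph{output rule} assigns to each count $l$ a real polynomial $p_l$ with $\deg p_l\le l$ and $p_l(1)=1$. We use two rules.

The \emph{plain rule} $p_l=z^l$ returns the last iterate, as in \cite{YGK}. Its error on one problem is
\[
s(l)=\|z^l\|^2=\tr\big(B^lC(B^l)^\top\big).
\]
The \emph{optimal rule} $p_l=\pi_l$ returns the best affine combination of the iterates. Its error is
\begin{equation}
s_\star(l)=\|\pi_l\|^2=\min_{\deg p\le l,\ p(1)=1}\|p\|^2\le s(l).
\end{equation}
Computing $\pi_l$ requires the numbers $\langle z^t,z^{t'}\rangle$. Traces of this kind are estimated offline in \cite{YGK}, and we treat them as known. Put $w_t=s_\star(t-1)-s_\star(t)\ge0$.

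For either rule, set $d_i=p_{l_i}\in\mathcal H$ and $S_i=\|d_i\|^2$. The $S_i$ are bounded because $B^l\to0$. Under Assumption~\ref{ass:iid} we write $S=S_1$ and $\mu=\Ep S$, and $S_{\max}$ is the essential supremum of $S$. The uncoded scheme on $k$ workers has $\aerr=k\mu$. We call $(k\mu-\aerr)/m$ the \emph{gain per redundant worker}.

\section{Optimal Coded Computing of Linear Inverse Problems}

\subsection{The Nested Decoding Algorithm}

Algorithm~\ref{alg} works with any code in which every $k$ columns are linearly independent. Examples are the first $k$ rows of the Fourier matrix and real Vandermonde matrices with distinct nodes. The decoder builds each direction $u_j$ from the $j$ fastest workers, all read at the iteration count of the slowest among them.

\begin{algorithm}[t]
\caption{Coded Linear Inverse with Nested Decoding}\label{alg}
\begin{algorithmic}
\STATE \textbf{Input:} a code $G$ and an output rule $(p_l)$.
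\STATE \textbf{Parallel computing:} each worker iterates on its coded problem and stores its iterates. At the deadline it reports $l_i$.
\STATE \textbf{Ordering:} choose distinct $i_1,\dots,i_k$ with $l_{i_j}=l_{(j)}$. Compute the QR factorization
\[
[g_{i_1},\dots,g_{i_k}]=[u_1,\dots,u_k]R .
\]
\STATE \textbf{Collection:} worker $i_a$ sends the distinct vectors among $y_{i_a}[p_{l_{(j)}}]$, $a\le j\le k$.
\STATE \textbf{Decoding:} output
\[
\hat X=\sum_{j=1}^kv_ju_j\hh,\qquad v_j=\sum_{a\le j}(R^{-1})_{aj}\,y_{i_a}[p_{l_{(j)}}].
\]
\end{algorithmic}
\end{algorithm}

\subsection{Matching Bounds on the Mean-squared Error}

\begin{theorem}[Exact minimum]\label{thm:main}
Let $k\le n$ and let $\lv$ be arbitrary.

(a) Algorithm~\ref{alg} has $\err=\sum_{j=1}^k\|p_{l_{(j)}}\|^2$.

(b) Every linear scheme satisfies
\begin{equation}
\err\ \ge\ \err\opt:=\sum_{j=1}^ks_\star(l_{(j)}),
\end{equation}
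even if its code is chosen after $\lv$ is known.

Hence Algorithm~\ref{alg} with the optimal rule minimizes the MSE for every $\lv$ simultaneously.
\end{theorem}

\begin{proof}
Since $u_j=\sum_{a\le j}(R^{-1})_{aj}g_{i_a}$, equation \eqref{eq:msg} gives
\begin{equation}\label{eq:vj}
v_j=X^\star u_j+p_{l_{(j)}}(B)E_0u_j .
\end{equation}
The $u_j$ form an orthonormal basis, so $\hat X-X^\star=\sum_jp_{l_{(j)}}(B)E_0u_ju_j\hh$. Part (a) follows from \eqref{eq:iso}.

Part (b) is proved in Section~\ref{app:main}. The initial error splits into orthogonal layers, and layer $t$ has energy $w_t$ per problem. Only workers with $l_i\ge t$ can reduce that layer, and each of them acts on at most one of its $k$ dimensions.
\end{proof}

\begin{remark}
With the plain rule, the decoder needs no knowledge of $B$ or $C$, and its error is $\sum_{j\le k}s(l_{(j)})$. This is optimal in the worst case over systems with a given error profile $s(0)>\dots>s(T)>0$, for counts $l_i\le T$. To see this, put $s(T+1)=0$ and let $f_1,\dots,f_{T+1}$ be the standard basis of $\mathbb R^{T+1}$. Define
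\[
b_l=\sum_{t=l+1}^{T+1}\sqrt{s(t-1)-s(t)}\,f_t,
\]
and set $Bb_l=b_{l+1}$ for $0\le l\le T$ and $C=b_0b_0^\top$. Then $\langle z^l,z^t\rangle=s(l)$ for $t\le l\le T$. So $z^l$ is orthogonal to every $z^t-z^l$ with $t\le l$, and $s_\star(l)=s(l)$.
\end{remark}

\begin{corollary}\label{cor:iid}
Use the optimal rule and suppose that $S$ is not constant.

(a) If $1\le m=o(n)$, then
\begin{equation}
\frac{k\mu-\aerr\opt}{m}\longrightarrow S_{\max}-\mu .
\end{equation}

(b) If $k/n\to\beta_0$, then
\[
\frac{\aerr\opt}{n}\longrightarrow\sum_{t=1}^Nw_t\big(\beta_0-\Pr(l_1\ge t)\big)_+ .
\]

(c) If $n>k\ge2$, every linear scheme whose fixed code consists of standard basis vectors has $\aerr>\aerr\opt$. In particular, replication is strictly suboptimal.
\end{corollary}

The proof is in Section~\ref{app:cor}. The same proof gives (a) for Algorithm~\ref{alg} with the plain rule whenever $s$ is nonincreasing. Since $\Ep S^2\le S_{\max}\mu$, we have $S_{\max}-\mu\ge\var(S)/\mu$, with equality only if $S\in\{0,S_{\max}\}$ almost surely. The ratio of the two gains can be arbitrarily large.

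\section{Comparison with Uncoded and Replication-based Schemes at One Vector per Worker}\label{sec:one}

In this section worker $i$ sends only $y_i[p_{l_i}]$. With $Y$ the matrix of these vectors, the controller outputs $\hat X=YL\hh$. The \emph{decoding matrix} $L$ may depend on $\lv$ and satisfies $LG\hh=I$. We assume throughout the section that $S$ is not constant.

For $k<n<2k$, the \emph{replication code} gives $m$ of the problems to two workers each and the other problems to one worker each. Keeping the better copy gives the gain per redundant worker
\[
\Gamma\rep=\tfrac12\,\Ep|S_1-S_2| .
\]

\subsection{The Gain of a Fourier Code}

Call $G$ \emph{flat} if $GG\hh=I$ and all its columns have the same norm. Any $k$ rows of the unitary Fourier matrix form a flat code. The weighted least squares decoder of \cite{YGK} is
\[
L\wls=(G\Lambda^{-1}G\hh)^{-1}G\Lambda^{-1},\qquad\Lambda=\diag(S_1,\dots,S_n).
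\]
It is defined when all $S_i>0$. Put $v=\var S$, $\mu_3=\Ep(S-\mu)^3$, $\bar d=\Ep d_1$, and
\[
\sigma^2=\Ep\|d_1-\bar d\|^2,\qquad \xi=\langle d_1,d_1-\bar d\rangle .
\]
Note that $\Ep\xi=\sigma^2>0$.

\begin{theorem}\label{thm:wls}
Let $k<n$, let $G$ be flat, and use either output rule. In (a) and (b), suppose that $S>0$ almost surely.

(a) The weighted least squares decoder satisfies
\begin{equation}
\frac{k\mu-\aerr\wls}{m}\ \ge\ \frac kn\cdot\frac{v^2}{\mu v+\gamma\mu_3}.
\end{equation}

(b) Its exact gain is
\begin{equation}\label{eq:wlsgain}
\frac{k\mu-\aerr\wls}{m}=\frac v\mu+\Ep\Big\|d_1-\frac S\mu\bar d\Big\|^2+O(\sqrt\gamma),
\end{equation}
and the second term is strictly positive.

(c) The decoding matrix that minimizes $\err$ for each $\lv$ has
\begin{equation}\label{eq:bestgain}
\frac{k\mu-\aerr}{m}=\frac{\Ep\xi^2}{\sigma^2}+O(\sqrt\gamma).
\end{equation}
The implied constants depend only on $B$, $C$ and the law of $l_1$.
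\end{theorem}

\begin{proof}[Proof overview]
The full proof is in Section~\ref{app:wls}. Let $H$ be an orthonormal parity-check matrix of $G$. We compute the error of the test decoders $G-G\Omega H\hh H$, with $\Omega$ diagonal, from second moments. We then show that both decoders in the theorem are close to test decoders. This needs concentration only in Frobenius norm, whereas \cite{YGK} uses an operator norm estimate that requires $m=o(\sqrt n)$. The second term of \eqref{eq:wlsgain} appears because we keep the exact correlations between the errors of the workers.
\end{proof}

With the plain rule, part (b) extends the gain bound of \cite[Theorem IV.4]{YGK} from $m=o(\sqrt n)$ to $m=o(n)$, and replaces it by a strictly larger exact limit.

\subsection{Beating Replication without a Tail Condition}

The heavy-tail condition cannot simply be deleted from the theorem of \cite{YGK}. Take $N=1$, $B=0.98$, $C=1$ and the plain rule. Let $l_1$ equal $0$, $1$ or $1000$ with probabilities $0.49$, $0.49$ and $0.02$. Then
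\[
\Ep\xi^2/\sigma^2\approx0.0249,\qquad \Gamma\rep\approx0.0287 .
\]
By \eqref{eq:bestgain}, for small $m/n$ a Fourier code loses to replication here, whatever its decoding matrix. One must therefore change the output rule or the code. Either change is enough.

For the first, split the workers into $m$ blocks whose sizes differ by at most one. On a block of size $\nu$, encode $\nu-1$ problems with a matrix whose rows are an orthonormal basis of the complement of the all-ones vector. One choice is the $\nu$-point Fourier matrix without its constant row, and real choices also exist. We call the result the \emph{block code}.

\begin{theorem}[Averaged outputs]\label{thm:block}
Use the optimal rule and the best decoding matrix.

(a) Every flat code has gain per redundant worker
\[
\Gamma\rep+\frac{\var\xi}{\Gamma\rep}+O(\sqrt\gamma),\qquad\text{with }\var\xi>0 .
\]

(b) There is $\delta>0$, depending only on the law of $S$, such that for all $k<n<2k$ the block code satisfies
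\[
\aerr\le\aerr\rep-\delta\min(m,k-m).
\]
Here $\aerr\rep$ is the error of any linear scheme that uses the replication code.
\end{theorem}

\begin{proof}[Proof overview]
Optimal averaging forces $\langle d_i,d_j\rangle=\min(S_i,S_j)$. The gain of one block then has a closed form, which the Cauchy--Schwarz inequality compares with $\Gamma\rep$. See Section~\ref{app:block}.
\end{proof}

The second change keeps the final iterates. We compare with replication in which the two copies are averaged with weights $\alpha$ and $1-\alpha$, where $\alpha\in[0,1]$ is any function of $\lv$. This includes both replication decoders of \cite{YGK}.

\begin{theorem}[Final iterates]\label{thm:plain}
Use the plain rule and let $k<n<2k$. For every such replication decoder, there are a real code and a decoding matrix with
\[
\aerr\le\aerr\rep-\frac\kappa2\min(m,k-m),
\]
where $\kappa=\Ep\big[\mathbf 1\{l_1=l_2\}(S_3-S_1)_+\big]>0$.
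\end{theorem}

\begin{proof}[Proof overview]
Add a small multiple of a second problem to one replica. This costs little in general. When the two replicas complete the same number of iterations, their difference solves the second problem as well. See Section~\ref{app:plain}.
\end{proof}

\section{Analyzing the Cost of Optimal Decoding}\label{sec:cost}

\subsection{Decoding complexity}

Once the messages have arrived, Algorithm~\ref{alg} takes $O(k^3+k^2N)$ operations. For $N\ge k$ this is within the $\Theta(nkN)$ decoding cost of \cite{YGK}.

A worker sends at most one vector for each distinct value among $l_{(1)},\dots,l_{(k)}$. This number can be capped at any $q\le k$. Cut the ordered list into $q$ consecutive groups of size at most $\lceil k/q\rceil$, and lower each count to the smallest one in its group. With the optimal rule, the losses telescope and the error is at most $\err\opt+\lceil k/q\rceil s_\star(l_{(k)})$.

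\subsection{The number of extra vectors}

When the redundancy is small, almost every worker can send a single vector.

\begin{theorem}\label{thm:comm}
Let $S=s_\star(l_1)$ and $\theta=\Pr(S=S_{\max})$. In (a) and (c), let $1\le m=o(n)$.

(a) There is a linear scheme with a real code such that $\Ep\chi\le m/\theta^2$ and $\aerr=\aerr\opt+o(m)$.

(b) If $S$ takes at most two values, then for all $k\le n$ the first $k$ rows of the Fourier matrix attain $\err=\err\opt$ with $\chi=0$.

(c) If $S$ takes at least three values, there is $c>0$ with the following property for all large $n$. Every linear scheme whose code is fixed before $\lv$ is drawn, and which has $\Ep\chi\le cm$, satisfies $\aerr\ge\aerr\opt+cm$.
\end{theorem}

\begin{proof}[Proof overview]
The proof is in Section~\ref{app:comm}; note that $\theta>0$ because $s_\star$ takes finitely many values. For (a), we use parity columns with geometrically decaying entries, so that each one involves a bounded expected number of workers in nested decoding. For (c), a nearly optimal scheme with few extra vectors forces the columns of two speed classes to span nearly orthogonal subspaces. Because $n$ columns lie in only $k$ dimensions, this fails for randomly chosen classes.
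\end{proof}

In particular, for $m=o(n)$ the optimal gain $S_{\max}-\mu$ is reached with $(1+o(1))n$ transmitted vectors in expectation.

\section{Conclusions}

When each worker runs one coded problem, the best linear scheme performs exactly as well as advance knowledge of the worker speeds. Coding beats replication for every nondegenerate speed distribution, and for $k<n<2k$ it does so with one vector per worker.

Two questions remain open. First, with three or more accuracy levels, we do not determine the minimum MSE among schemes with $\chi=0$. For $m=o(n)$, Theorems~\ref{thm:block} and~\ref{thm:comm} place their optimal gain strictly between $\Gamma\rep$ and $S_{\max}-\mu$. Second, our analysis assumes exact arithmetic. The iteration errors cancel in Algorithm~\ref{alg}, but rounding errors are multiplied by $R^{-1}$. The small coefficients used for Theorems~\ref{thm:plain} and~\ref{thm:comm}(a) raise the same issue. The best tradeoff at a given precision is unknown.

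\section{Appendices}

\subsection{Proof of Theorem~\ref{thm:main}(b)}\label{app:main}

Let $n_t=\#\{i:l_i\ge t\}$ and $V_t=\operatorname{span}\{g_i:l_i\ge t\}$.

\begin{lemma}\label{lem:layer}
(i) We have $s_\star(l)=\sum_{t=l+1}^Nw_t$ and
\begin{equation}\label{eq:min}
\langle\pi_l,\pi_{l'}\rangle=\min\big(s_\star(l),s_\star(l')\big).
\end{equation}
(ii) For every linear scheme and every $\lv$, there are matrices
\begin{equation}\label{eq:Mt}
M_t=\sum_{i:\,l_i\ge t}\ \sum_{c=1}^{c_i}\tau_{ict}\,g_i\lambda_{ic}\hh,\qquad\tau_{ict}\in\mathbb F,
\end{equation}
such that
\begin{equation}\label{eq:layer}
\err\ge\sum_{t=1}^Nw_t\|I-M_t\|^2,\qquad\|I-M_t\|^2\ge k-\dim V_t .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal Q_l\subset\mathcal H$ be the image of the polynomials of degree at most $l$ that vanish at $1$. These subspaces are nested, and $\mathcal Q_0=\{0\}$. The element $\pi_l$ is the point of least norm in $1+\mathcal Q_l$, so it equals $1$ minus the projection of $1$ onto $\mathcal Q_l$. It has a real representative because $B$ and $C$ are real. It follows that $\phi_t=\pi_{t-1}-\pi_t$ is the projection of $1$ onto $\mathcal Q_t\cap\mathcal Q_{t-1}^\perp$. Thus the $\phi_t$ are orthogonal, and $\langle1,\phi_t\rangle=\|\phi_t\|^2=w_t$.

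By the Cayley--Hamilton theorem, the polynomial $\det(zI-B)/\det(I-B)$ is zero in $\mathcal H$. So $\pi_l=0$ for $l\ge N$, and $\pi_l=\sum_{t=l+1}^N\phi_t$ in general. This proves (i).

By \eqref{eq:msg}, \eqref{eq:scheme} and \eqref{eq:iso},
\[
\err=\Big\|1\otimes I+\sum_{i,c}q_{ic}\otimes g_i\lambda_{ic}\hh\Big\|^2 .
\]
For $w_t>0$, put $\tau_{ict}=-\langle q_{ic},\phi_t\rangle/w_t$. This vanishes if $l_i<t$, because then $q_{ic}\in\mathcal Q_{t-1}$. Hence the projection of the tensor above onto $\phi_t\otimes\mathbb F^{k\times k}$ is $\phi_t\otimes(I-M_t)$. For $w_t=0$, take $M_t=0$. Bessel's inequality gives the first bound in \eqref{eq:layer}.

Finally, the columns of $M_t$ lie in $V_t$. Multiplying $I-M_t$ on the left by the projection onto $V_t^\perp$ gives the second bound.
\end{proof}

Exactly $(k-n_t)_+$ of the counts $l_{(1)},\dots,l_{(k)}$ are less than $t$. So Lemma~\ref{lem:layer}(i) gives
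\begin{equation}\label{eq:optlayer}
\err\opt=\sum_{t=1}^Nw_t(k-n_t)_+ .
\end{equation}
Since $\dim V_t\le\min(k,n_t)$, the theorem follows from \eqref{eq:layer}.\qed

\subsection{Proof of Corollary~\ref{cor:iid}}\label{app:cor}

The error $\err\opt$ equals $\sum_{i=1}^nS_i$ minus the sum of the $m$ largest $S_i$. The subtracted sum lies between $0$ and $mS_{\max}$. It equals $mS_{\max}$ when at least $m$ workers have $S_i=S_{\max}$. This event has probability tending to one, since $\Pr(S=S_{\max})>0$ and $m=o(n)$. This proves (a).

Part (b) follows from \eqref{eq:optlayer}, the law of large numbers and bounded convergence.

For (c), some problem is assigned to at most $\lfloor n/k\rfloor$ workers. At least $k$ other workers remain, because $n-\lfloor n/k\rfloor$ is nondecreasing in $n$ and equals $k$ at $n=k+1$. Since $S=\sum_tw_t\mathbf 1\{l_1<t\}$ is not constant, some $t$ has $w_t>0$ and $0<\Pr(l_1\ge t)<1$. With positive probability, the workers with $l_i<t$ are exactly those assigned to that problem. Then $n_t\ge k$ while $\dim V_t<k$, so \eqref{eq:layer} and \eqref{eq:optlayer} give $\err\ge\err\opt+w_t$. On the complementary event, $\err\ge\err\opt$.\qed

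\subsection{Proof of Theorem~\ref{thm:wls}}\label{app:wls}

\subsubsection{The error as a quadratic function}
Complete $G$ to a unitary matrix by adding the rows of an $m\times n$ matrix $H$. Put $P=G\hh G$ and $Q=H\hh H=I-P$. Flatness gives
\[
P_{ii}=\beta,\qquad Q_{ii}=\gamma,\qquad\sum_{j\ne i}|Q_{ij}|^2=\beta\gamma .
\]
Fix an orthonormal basis of $\mathcal H$ consisting of real polynomials. Let $D_a$ be the diagonal matrix of the $a$-th coordinates of $d_1,\dots,d_n$, so that $\Lambda=\sum_aD_a^2$. By \eqref{eq:iso}, a decoding matrix $L$ has error
\[
\sum_a\|GD_aL\hh\|^2=\tr(L\Sigma L\hh),\qquad\Sigma:=\sum_aD_aPD_a .
\]
Note that $0\preceq\Sigma\preceq\Lambda\preceq S_{\max}I$ and $\Ep\tr\Sigma=k\mu$.

The decoding matrices are exactly those of the form $L=G-AH$. With $T=H\Sigma H\hh$, the error is
\begin{equation}\label{eq:quad}
\begin{split}
\err(A)={}&\tr\Sigma-\tr T-2\operatorname{Re}\tr(AH\Sigma G\hh)\\
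&+\tr(ATA\hh).
\end{split}
\end{equation}
Let $A_\star=G\Sigma H\hh T^+$, where $T^+$ is the pseudoinverse. Since $\Sigma\succeq0$, the Schur complement criterion gives $A_\star T=G\Sigma H\hh$ and $A_\star TA_\star\hh\preceq G\Sigma G\hh\preceq S_{\max}I$. Completing the square,
\begin{equation}\label{eq:square}
\err(A)=\err(A_\star)+\|(A-A_\star)T^{1/2}\|^2 .
\end{equation}

Now let $\Lambda\succ0$, and put $T_1=H\Lambda H\hh$ and $A_1=G\Lambda H\hh T_1^{-1}$. The same argument shows that $G-A_1H$ uniquely minimizes $\tr(L\Lambda L\hh)$, and that $A_1T_1A_1\hh\preceq S_{\max}I$. By the Gauss--Markov theorem, $L\wls=G-A_1H$.

We need two moment identities. Let $f,f'$ be bounded real functions of the count, and put $F=\diag(f(l_i))$ and $F'=\diag(f'(l_i))$. Then
\begin{align}
\Ep\|HFH\hh-(\Ep f)I\|^2&=m\gamma\var f,\label{eq:m1}\\
\Ep\tr(PFQF')&=m\beta\cov(f,f').\label{eq:m2}
\end{align}
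In both we may center $f$ and $f'$, using $HH\hh=I$ and $PQ=0$. By independence, only the terms with equal indices then survive.

For a bounded real function $\omega$ of the count, define $\Omega=\diag(\omega(l_i))$ and $A_\omega=G\Omega H\hh$.

\subsubsection{Part (a)}
Take $\omega=x(S-\mu)$ with $x\in\mathbb R$. We have $\Sigma\preceq\Lambda$, and $L\wls$ minimizes $\tr(L\Lambda L\hh)$. Comparing it with $G-A_\omega H$ gives
\[
\aerr\wls\le k\mu-2\,\Ep\tr(P\Omega Q\Lambda)+\Ep\tr(P\Omega Q\Lambda Q\Omega).
\]
By \eqref{eq:m2}, the first expectation is $m\beta xv$. The second is
\[
\sum_{i,j,h}P_{hi}Q_{ij}Q_{jh}\,\Ep[\omega(l_i)S_j\omega(l_h)] .
\]
The terms with $h\ne i$ vanish, since one of the two centered factors is independent of the others. Separating $j=i$ from $j\ne i$, the remaining terms sum to
\[
n\beta x^2\big[\gamma^2\,\Ep((S-\mu)^2S)+\beta\gamma\mu v\big]=m\beta x^2(\mu v+\gamma\mu_3).
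\]
The left side shows that $\mu v+\gamma\mu_3>0$. Choosing $x=v/(\mu v+\gamma\mu_3)$ proves (a).

\subsubsection{The error of the test decoders}
For random matrices, write $Z\approx Z'$ if $\Ep\|Z-Z'\|^2=O(m\gamma)$. Put $\Delta_a=D_a-\Ep D_a$ and $\Xi=\sum_aD_a\Delta_a$. The diagonal entries of $\Xi$ are the values of $\xi$ at $l_1,\dots,l_n$. Since $PH\hh=0$ and $\Ep D_a$ is a multiple of $I$,
\[
\Sigma H\hh=\sum_aD_aP\Delta_aH\hh=\Xi H\hh-\sum_aD_aH\hh(H\Delta_aH\hh).
\]
The block row $[D_1,D_2,\dots]$ has operator norm at most $\sqrt{S_{\max}}$. So the last sum has squared norm at most $S_{\max}\sum_a\|H\Delta_aH\hh\|^2$. By \eqref{eq:m1}, the mean of this bound is $S_{\max}m\gamma\sigma^2$. Applying \eqref{eq:m1} also to $\Xi$ and $\Lambda$, we obtain
\begin{equation}\label{eq:conc}
\Sigma H\hh\approx\Xi H\hh,\qquad T\approx\sigma^2I,\qquad T_1\approx\mu I .
\end{equation}

The matrix $A_\omega$ has bounded operator norm and $m$ columns. Hence $\|A_\omega\|$ and $\|A_\omega\hh A_\omega\|$ are $O(\sqrt m)$. By Cauchy--Schwarz, substituting \eqref{eq:conc} into \eqref{eq:quad} changes its mean by $O(m\sqrt\gamma)$. We evaluate the resulting traces by \eqref{eq:m2} and use $\beta=1-\gamma$. If $\Ep\omega=1$, this gives
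\begin{equation}\label{eq:test}
\begin{split}
\frac{k\mu-\Ep\err(A_\omega)}m&=\sigma^2+2\cov(\omega,\xi)-\sigma^2\var\omega+O(\sqrt\gamma)\\
&=2\,\Ep[\omega\xi]-\sigma^2\Ep\omega^2+O(\sqrt\gamma).
\end{split}
\end{equation}

\subsubsection{Part (c)}
Take $\omega=\xi/\sigma^2$. From $A_\star T=G\Sigma H\hh$ we get
\[
\begin{split}
\sigma^2(A_\star-A_\omega)T^{1/2}={}&A_\star T^{1/2}(\sigma^2I-T)\\
&+G(\Sigma-\Xi)H\hh T^{1/2}.
\end{split}
\]
Both $A_\star T^{1/2}$ and $T^{1/2}$ have operator norm at most $\sqrt{S_{\max}}$. So the right side is $\approx0$ by \eqref{eq:conc}. By \eqref{eq:square}, $\Ep\err(A_\star)=\Ep\err(A_\omega)+O(m\gamma)$, and \eqref{eq:test} gives (c).

\subsubsection{Part (b)}
Take $\omega=S/\mu$. Then
\[
\mu(A_1-A_\omega)T_1^{1/2}=A_1T_1^{1/2}(\mu I-T_1)\approx0 .
\]
Since $T\preceq T_1$, we also have $(A_1-A_\omega)T^{1/2}\approx0$. Moreover, $\|(A_\omega-A_\star)T^{1/2}\|=O(\sqrt m)$, because this matrix has bounded operator norm and $m$ columns. Thus \eqref{eq:square} and Cauchy--Schwarz give
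\[
\Ep\err(A_1)=\Ep\err(A_\omega)+O(m\sqrt\gamma).
\]
Substituting $\xi=S-\langle d_1,\bar d\rangle$ and $\sigma^2=\mu-\|\bar d\|^2$ into \eqref{eq:test},
\[
\begin{split}
2\,\Ep[\omega\xi]-\sigma^2\Ep\omega^2&=\frac{\Ep S^2}\mu-2\,\Ep[\omega\langle d_1,\bar d\rangle]+\|\bar d\|^2\Ep\omega^2\\
&=\frac v\mu+\Ep\|d_1-\omega\bar d\|^2 .
\end{split}
\]
If the last term were zero, then $S=S^2\|\bar d\|^2/\mu^2$ almost surely. As $S>0$, this would make $S$ constant.\qed

\subsection{Proof of Theorem~\ref{thm:block}}\label{app:block}

By \eqref{eq:min}, $\xi=\Ep[(S_1-S_2)_+\mid S_1]$, so $\sigma^2=\Ep\xi=\Gamma\rep$. As a function of $S_1$, the variable $\xi$ is strictly increasing on the support of $S$. Hence $\var\xi>0$, and Theorem~\ref{thm:wls}(c) gives (a).

For (b), apply \eqref{eq:layer} to the replication code. There $k-\dim V_t$ counts the problems none of whose workers completes $t$ iterations. Summing over $t$, each problem contributes the least $S_i$ among its workers. Therefore
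\begin{equation}\label{eq:replb}
\aerr\rep\ge k\mu-m\Gamma\rep .
\end{equation}

Now consider one block of size $\nu\ge2$. Its code is flat, and we use the notation of Section~\ref{app:wls} with $H=(1,\dots,1)/\sqrt\nu$. By \eqref{eq:min}, $\Sigma_{ij}=S_i\mathbf 1\{i=j\}-\min(S_i,S_j)/\nu$. Put
\[
\zeta_i=\frac1\nu\sum_{j=1}^\nu(S_i-S_j)_+ .
\]
Then $\Sigma H\hh=\zeta/\sqrt\nu$ and $T=\sum_i\zeta_i/\nu$. We also have $\|\Sigma H\hh\|^2=\|G\Sigma H\hh\|^2+T^2$. So \eqref{eq:quad} gives
\[
\err(A_\star)=\tr\Sigma-\frac{\sum_i\zeta_i^2}{\sum_i\zeta_i},
\]
where $0/0$ is read as $0$.

A worker with the least $S_i$ has $\zeta_i=0$. By Cauchy--Schwarz, the fraction is therefore at least $\sum_i\zeta_i/(\nu-1)$, which has mean $\Gamma\rep$. Thus the block has expected error $(\nu-1)\mu-\Gamma\rep-\delta_\nu$ for some $\delta_\nu\ge0$.

Let $\nu\ge3$. With positive probability, one $S_i$ is larger than the others and the others are all equal. Then exactly one $\zeta_i$ is nonzero and the inequality is strict, so $\delta_\nu>0$. Part (a), applied with $n=\nu$ and $m=1$, shows that $\delta_\nu\to\var\xi/\Gamma\rep>0$. Hence $\delta=\inf_{\nu\ge3}\delta_\nu>0$.

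Since $n>2m$, all blocks have size at least two, and $\min(m,n-2m)=\min(m,k-m)$ of them have size at least three. Summing over the blocks and using \eqref{eq:replb} proves (b).\qed

\subsection{Proof of Theorem~\ref{thm:plain}}\label{app:plain}

The counts are discrete and $S$ is not constant, so $\kappa>0$. Form $\min(m,k-m)$ disjoint pairs, each made of a replicated problem and an unreplicated one. Leave the other problems and their decoders unchanged.

Within a pair, label the problems $1,2$ and the workers $1,2,3$. Replace the columns $(1,0)^\top,(1,0)^\top,(0,1)^\top$ by
\[
g_1=(1,0)^\top,\qquad g_2=(1,\epsilon)^\top,\qquad g_3=(0,1)^\top .
\]
Write $y_1,y_2,y_3$ for the final iterates.

If $l_1=l_2$ and $S_3>S_1$, output $\hat x_1=y_1$ and $\hat x_2=(y_2-y_1)/\epsilon$. The errors are $B^{l_1}e_1$ and $B^{l_1}e_2$. The total MSE is $2S_1$, whereas replication has $S_1+S_3$.

Otherwise, output $\hat x_2=y_3$ and $\hat x_1=\alpha y_1+(1-\alpha)(y_2-\epsilon y_3)$. The error of $\hat x_1$ is that of replication plus $(1-\alpha)\epsilon(B^{l_2}-B^{l_3})e_2$. The added term is uncorrelated with $e_1$, so it increases the MSE by at most $\epsilon^2\|d_2-d_3\|^2$.

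On average, the pair therefore gains at least $\kappa-2\epsilon^2\sigma^2$ over replication. Take $\epsilon^2=\kappa/(4\sigma^2)$.\qed

\subsection{Proof of Theorem~\ref{thm:comm}}\label{app:comm}

\subsubsection{Part (a)}
Let $\nu=\lfloor k/m\rfloor$, which tends to infinity, and put $\epsilon=1/(\nu+1)$. Form $m$ groups, each with $\nu$ problems and $\nu+1$ workers, and solve the remaining problems without coding. Within a group, label the workers $0,\dots,\nu$ and let $f_1,\dots,f_\nu$ be the standard basis. Use the columns
\[
g_0=\sum_{j=1}^\nu\epsilon^{j-1}f_j,\qquad g_j=f_j\quad(1\le j\le\nu).
\]
Let $J$ be the first index with $S_J=S_{\max}$, and put $J=0$ if there is none. Discard worker $J$, and set $\hat x_j=y_j[\pi_{l_j}]$ for $j>J$.

Suppose that $J\ge1$, and put $h=\sum_{j\ge J}\epsilon^{j-J}f_j$. The columns of workers $0,\dots,J-1$ are linearly independent. Their span $W$ has the orthonormal basis $f_1,\dots,f_{J-1},h/\|h\|$. Apply the ordering, collection and decoding steps of Algorithm~\ref{alg} to these $J$ workers, with the optimal rule. This gives an orthonormal basis $u_1,\dots,u_J$ of $W$ and a matrix $Z=\sum_jv_ju_j\hh$.

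Let $S_{(1)},\dots,S_{(J)}$ be the errors of these workers, from fastest to slowest. By \eqref{eq:vj} and \eqref{eq:iso}, for $x\in W$ the estimate $Zx$ of $X^\star x$ has MSE
\[
\sum_{j=1}^JS_{(j)}|u_j\hh x|^2\le S_{\max}\|x\|^2 .
\]
Summed over any orthonormal basis of $W$, these errors total $\sum_{i<J}S_i$. Now output
\[
\hat x_j=Zf_j\quad(j<J),\qquad\hat x_J=Zh-\sum_{j>J}\epsilon^{j-J}\hat x_j .
\]
We have $\|h\|=1+O(\epsilon)$, and the subtracted sum has root-mean-square error at most $2\epsilon\sqrt{S_{\max}}$. So in all cases the group has MSE $\sum_{i\ne J}S_i+O(\epsilon S_{\max})$. Taking expectations and summing over the groups,
\[
\aerr\le n\mu-mS_{\max}\big(1-(1-\theta)^{\nu+1}-O(\epsilon)\big).
\]
Since $\aerr\opt\ge n\mu-mS_{\max}$, the excess is $o(m)$.

A group sends at most $\binom J2$ extra vectors. The index $J$ is dominated by a geometric variable with probabilities $\theta(1-\theta)^j$, $j\ge0$. Hence $\Ep\binom J2\le(1-\theta)^2/\theta^2$, and $\Ep\chi\le m/\theta^2$.

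\subsubsection{Part (b)}
By \eqref{eq:min}, equal values of $s_\star$ give equal elements $\pi_l$ of $\mathcal H$. So each $d_i$ is one of two elements $d',d''$, with $\|d'\|\le\|d''\|$. Let $\mathcal I$ be the set of workers with $d_i=d'$, and let $\Pi$ be the orthogonal projection onto the span of their columns. It has rank $r=\min(k,|\mathcal I|)$.

Choose $\lambda_i$ for $i\in\mathcal I$ so that $\sum_{i\in\mathcal I}g_i\lambda_i\hh=\Pi$. For $i\notin\mathcal I$, put $\lambda_i=(I-\Pi)g_i$. Since $GG\hh=I$ and $g_i\hh(I-\Pi)=0$ for $i\in\mathcal I$,
\[
\sum_{i\notin\mathcal I}g_i\lambda_i\hh=\sum_{i=1}^ng_ig_i\hh(I-\Pi)=I-\Pi .
\]
Thus $\hat X=\sum_iy_i[\pi_{l_i}]\lambda_i\hh$ has error tensor $d'\otimes\Pi+d''\otimes(I-\Pi)$. Its squared norm is $r\|d'\|^2+(k-r)\|d''\|^2=\err\opt$.

\subsubsection{Part (c), reduction to two subspaces}
Choose three values $x_1>x_2>x_3$ that $S$ takes with positive probability. Let $b$ be the least $t$ with $s_\star(t)\le x_2$, and let $a$ be the least $t$ with $s_\star(t)\le x_3$. Then $a>b\ge1$, $w_a>0$, $w_b>0$ and $\Pr(l_1\ge b)<1$. Put
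\[
\mathcal I=\{i:l_i\ge a\},\qquad\mathcal J=\{i:b\le l_i<a\}.
\]
Fix an integer $q$ such that a worker belongs to each of these sets with probability at least $1/q$.

For a set $\mathcal K$ of workers, let $\Pi(\mathcal K)$ be the orthogonal projection onto the span of their columns, and put $\dfc(\mathcal K)=|\mathcal K|-\tr\Pi(\mathcal K)\ge0$. Abbreviate $\Pi=\Pi(\mathcal I)$ and $\Pi'=\Pi(\mathcal J)$. Let $\Psi$ be the orthogonal projection onto the span of the decoding vectors $\lambda_{ic}$ with $i\in\mathcal I$. Then $\tr\Psi\le|\mathcal I|+\chi$.

By \eqref{eq:Mt}, $\Pi M_a=M_a$ and $M_a(I-\Psi)=0$. Therefore
\begin{equation}\label{eq:ea}
\begin{split}
\|I-M_a\|^2&=\|I-\Pi\|^2+\|\Pi-M_a\|^2\\
&\ge k-n_a+\dfc(\mathcal I)+\|\Pi(I-\Psi)\|^2 .
\end{split}
\end{equation}
Also by \eqref{eq:Mt}, $(I-\Pi')M_b(I-\Psi)=0$. Indeed, the right factor annihilates the terms from $\mathcal I$, and the left factor those from $\mathcal J$. Hence
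\begin{equation}\label{eq:eb}
\begin{split}
\|I-M_b\|^2&\ge\|(I-\Pi')(I-\Psi)\|^2\\
&=k-\tr\Pi'-\tr\Psi+\|\Psi\Pi'\|^2\\
&\ge k-n_b-\chi+\|\Psi\Pi'\|^2 .
\end{split}
\end{equation}
Writing $\Pi\Pi'=\Pi(I-\Psi)\Pi'+\Pi\Psi\Pi'$ gives
\[
\tr(\Pi\Pi')=\|\Pi\Pi'\|^2\le2\|\Pi(I-\Psi)\|^2+2\|\Psi\Pi'\|^2 .
\]

Subtract \eqref{eq:optlayer} from the first bound in \eqref{eq:layer}. Every layer contributes a nonnegative amount, so we may keep only $t=a$ and $t=b$. Use \eqref{eq:ea} and \eqref{eq:eb}, together with $(k-n_t)_+=k-n_t+(n_t-k)_+$ and $n_a\le n_b$. This yields
\begin{equation}\label{eq:excess}
\frac{\err-\err\opt}{\min(w_a,w_b)}\ge\dfc(\mathcal I)+\tfrac12\tr(\Pi\Pi')-\chi-2(n_b-k)_+ .
\end{equation}

\subsubsection{Part (c), random classes overlap}
We apply the frame-potential argument behind the Welch bound \cite{welch} to a random partition. Assign each worker independently and uniformly to one of $q$ classes $\mathcal K_1,\dots,\mathcal K_q$, and put $\Pi_j=\Pi(\mathcal K_j)$. Then
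\[
\begin{split}
0\le\Big\|I-\sum_j\Pi_j\Big\|^2&=k-\sum_j\tr\Pi_j+\sum_{j\ne j'}\tr(\Pi_j\Pi_{j'})\\
&=-m+\sum_j\dfc(\mathcal K_j)+\sum_{j\ne j'}\tr(\Pi_j\Pi_{j'}).
\end{split}
\]
Taking expectations and using symmetry,
\[
\Ep\big[\dfc(\mathcal K_1)+\tfrac12\tr(\Pi_1\Pi_2)\big]\ge\frac m{2q^2}.
\]
By the choice of $q$, we can couple the partition with $\lv$ so that $\mathcal K_1\subset\mathcal I$ and $\mathcal K_2\subset\mathcal J$. Both terms on the left are nondecreasing under enlargement of the sets. So \eqref{eq:excess} gives
\[
\aerr-\aerr\opt\ge\min(w_a,w_b)\Big(\frac m{2q^2}-\Ep\chi-2\,\Ep(n_b-k)_+\Big).
\]
The count $n_b$ is binomial with success probability less than one, and $k/n\to1$. By Hoeffding's inequality, $\Ep(n_b-k)_+\le n\Pr(n_b>k)\to0$. The claim follows with $c=\min(1,w_a,w_b)/(8q^2)$.\qed

\end{document}
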